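\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage{nicefrac}
\usepackage{hyperref,cleveref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\E}{\mathbb{E}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\Oother}{\OPT_{\neq 2}}
\newcommand{\Ocut}{\OPT_{\mathrm{cut}}}
\newcommand{\Oin}{\OPT_{\mathrm{in}}}

\begin{document}

\title{Separating Coverage and Submodular: \\ A Short Proof via Max-Cut}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Maximum coverage and monotone submodular maximization have the same optimal approximation ratio, $1-\nicefrac1e$, under a general cardinality constraint.
[Filmus--Schwartz--Smal '25] discovered that the two problems differ when half of the ground set may be chosen: coverage admits an approximation of $0.7533-o(1)$, even through a value oracle, while beating $\nicefrac34$ for submodular functions takes exponentially many queries.
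Their algorithm calls a Lasserre hierarchy algorithm for Max $k$-Vertex-Cover, whose ratio rests on a computer-assisted proof.

We give a short proof of this separation, with the slightly better ratio $0.755$.
The algorithm solves one linear program, runs the Goemans--Williamson Max-Cut algorithm once, and returns the best of three sets.
All the calculations can be checked by hand.
\end{abstract}

\section{Introduction}\label{sec:intro}

This paper compares two maximization problems.
An instance of Maximum Coverage (MC) consists of sets $S_1,\ldots,S_n$ of nonnegatively weighted elements, together with a bound $k$.
For $X\subseteq[n]$, let $f(X)$ be the weight of $\bigcup_{i\in X}S_i$.
The task is to maximize $f(X)$ over $|X|\le k$.

The function $f$ is monotone and \emph{submodular}: the gain $f(X\cup\{i\})-f(X)$ is nonnegative, and does not increase as $X$ grows.
Allowing an arbitrary nonnegative function with these properties gives the second problem, denoted SM.
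In SM the function is accessed through a \emph{value oracle}, which answers a query $X$ with $f(X)$.

For general $k$ the two problems behave alike.
Nemhauser, Wolsey, and Fisher~\cite{NWF78} showed that greedy achieves $1-\nicefrac1e$ for both.
This is optimal for SM with polynomially many queries~\cite{NW78}, and for MC unless $P=\mathit{NP}$~\cite{F98}.
Filmus, Schwartz, and Smal~\cite{FSS25} studied the regime $k=cn$.
Their main result is that for $c=\nicefrac12$ the best ratio for MC is strictly larger than the best ratio for SM.
Our aim is to give a simple proof of this result.

\subsection{Our Results}\label{sec:results}

\paragraph{Value Oracle Hardness for SM.}
One side of the separation is a barrier at $\nicefrac34$, due to Vondr\'ak~\cite{V13}.
We include a direct proof, so that the entire separation can be read in one place.

\begin{theorem}[\cite{V13}]\label{thrm:hardness}
Let $0<\varepsilon\le\nicefrac14$.
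Every (possibly randomized) algorithm for SM with $k=\nicefrac n2$ and approximation ratio $\nicefrac34+\varepsilon$ makes at least $\frac{\varepsilon}{4}e^{\varepsilon^2n/8}-1$ value queries in the worst case.
\end{theorem}

\paragraph{Separating Coverage and Submodular Maximization.}
The other side, and the subject of this paper, is an algorithm for MC that crosses the barrier.

\begin{theorem}\label{thrm:separating}
Maximum Coverage with $k=\nicefrac n2$ has a randomized polynomial time $0.755$-approximation algorithm that accesses the instance only through a value oracle.
\end{theorem}

This implies \cite[Theorem 1.5]{FSS25}, which gives the ratio $0.7533-o(1)$ in the same model.
In both papers the guarantee is on the expected value of the output.
We do not revisit the results of~\cite{FSS25} for $c\neq\nicefrac12$.

\subsection{Our Techniques}\label{sec:techniques}

We keep the overall plan of~\cite{FSS25}.
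An LP solution, moved part of the way toward the uniform point, beats $\nicefrac34$ on all elements except those lying in exactly two sets.
These elements form a graph on $[n]$, which is handled by semidefinite programming.
The way we use the oracle also comes from~\cite{FSS25}: weights of elements lying in few sets can be recovered, and elements lying in many sets are likely to be covered anyway.

In~\cite{FSS25} the graph is passed to the $0.9401$-approximation for Max $k$-Vertex-Cover of Austrin, Benabbas, and Georgiou~\cite{ABG16}.
That algorithm builds on the Lasserre hierarchy rounding of Raghavendra and Tan~\cite{RT12}, and its ratio relies on the computer-assisted work of Brakensiek, Huang, and Zwick~\cite{BHZ24}.
To combine it with the LP, one guesses how much the graph contributes to the optimum and adds the guess as a constraint.
Two observations remove all of this.

The first is that when $k=\nicefrac n2$, \emph{the complement of a solution of size $k$ is also a solution}.
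Between them, the two cover every element once and every cut edge twice.
So a bisection of the graph earns half of all the weight for free, and a crude bisection is good enough.
We obtain one from a single run of the Max-Cut algorithm.

The second is that the LP can \emph{maximize the guarantee of its own rounding}, in place of the usual upper bound on coverage.
Then nothing has to be guessed.
Moreover, the LP solution gets extra credit for edges with both endpoints in the optimum, and this pays for the poor performance of the bisection on those edges.

\subsection{Related Work}\label{sec:related-work}

The tools we use are classical.
Analyzing LP rounding through the AM-GM inequality goes back to Goemans and Williamson~\cite{GW94} for Max-SAT, and to Ageev and Sviridenko~\cite{AS04} for MC.
The latter introduced pipage rounding, which we use in the randomized form of Srinivasan~\cite{S01}.
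LPs with piecewise linear concave coverage objectives appear in Barman, Fawzi, and Ferm\'e~\cite{BFF21}.

Our bisection step is an additive variant of the $0.651$-approximation for Max-Bisection of Frieze and Jerrum~\cite{FJ97}.
The idea of tracking the cut weight together with $|S|(n-|S|)$, and then shrinking the larger side, is theirs.
We implement it with the standard device of adding a complete graph.
For Max $k$-Vertex-Cover itself, Feige and Langberg~\cite{FL01} beat $\nicefrac34$ using semidefinite programming, and Manurangsi~\cite{M19} achieved $0.92$ for every $k$.

\subsection{Paper Organization}\label{sec:organization}

\Cref{sec:prelim} fixes notation and states two standard tools.
\Cref{sec:algorithms} gives two algorithms for MC.
\Cref{sec:hardness}, which is independent of the rest, proves \Cref{thrm:hardness}.
\Cref{sec:separating} deduces \Cref{thrm:separating} by averaging the guarantees of the two algorithms.

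\section{Preliminaries}\label{sec:prelim}

Throughout, $n$ is even and $k=\nicefrac n2$.
The \emph{type} of an element $e$ is the set $\{i:e\in S_i\}$.
For nonempty $I\subseteq[n]$, let $w_I$ be the total weight of the elements of type $I$.
Sums over types always exclude the empty type.
Then
\[
 f(X)=\sum_{I\colon I\cap X\neq\emptyset}w_I
 \qquad\text{and}\qquad
 f([n])-f([n]\setminus I)=\sum_{J\subseteq I}w_J .
\]
Solving the second identity for $w_I$ in order of increasing $|I|$, we learn all $w_I$ with $|I|\le6$ from $O(n^6)$ value queries.
We assume from now on that these weights are known.

Types of size two are called \emph{edges}.
Fix an optimal solution $O$, where $|O|=\nicefrac n2$ by monotonicity.
We split its value as
\[
 \OPT=f(O)=\Oother+\Ocut+\Oin .
\]
Here $\Oother$ is the weight of the non-edge types that meet $O$, $\Ocut$ is the weight of the edges with exactly one endpoint in $O$, and $\Oin$ is the weight of the edges inside $O$.

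Let $\mathcal P\triangleq\{\mathbf z\in[0,1]^n:\sum_i z_i=\nicefrac n2\}$.
Our first tool rounds points of $\mathcal P$ without looking at $f$.

\begin{lemma}[Pipage Rounding \cite{AS04,S01}]\label{lem:pipage}
Given $\mathbf z\in\mathcal P$, one can sample in polynomial time a set $X$ of size $\nicefrac n2$ such that $\Pr[X\cap I=\emptyset]\le\prod_{i\in I}(1-z_i)$ for all $I\subseteq[n]$.
\end{lemma}
\begin{proof}
If $\mathbf z$ is not integral, then it has two fractional coordinates $i,j$, since its sum is an integer.
The line $\mathbf z+t(\mathbf e_i-\mathbf e_j)$ meets $\mathcal P$ in a segment.
Move to one of its two ends at random, with probabilities chosen so that $\E[t]=0$.
This makes at least one more coordinate integral.
Each product $\prod_{r\in I}(1-z_r)$ is concave along the line: it is affine in $t$ unless $i,j\in I$, and in that case it is a nonnegative multiple of $(1-z_i-t)(1-z_j+t)$.
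So its expectation does not increase.
After at most $n$ steps $\mathbf z$ is the indicator vector of a set $X$, and the product is the indicator of the event $X\cap I=\emptyset$.
\end{proof}

Our second tool is the textbook algorithm for Max-Cut, which solves the basic SDP and cuts the vectors by a random hyperplane.

\begin{theorem}[Max-Cut \cite{GW95}]\label{thrm:GW}
Given a graph with nonnegative edge weights, one can sample in polynomial time a cut whose expected weight is at least $0.878>\nicefrac78$ times the weight of a maximum cut.
\end{theorem}

\section{Two Algorithms for MC}\label{sec:algorithms}

\subsection{Algorithm Based on an LP}\label{sec:LP}

The first algorithm beats $\nicefrac34$ on every part of the optimum except $\Ocut$.

\begin{lemma}\label{lem:LP}
One can sample in polynomial time a set $X$ of size $\nicefrac n2$ such that
\[ \E[f(X)]\ge 0.784\,\Oother+0.75\,\Ocut+0.96\,\Oin . \]
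\end{lemma}
\begin{proof}
For an integer $m\ge1$, the function
\[ \varphi_m(t)\triangleq 1-\left(\frac45-\frac35\cdot\frac tm\right)^m \]
is nonnegative, increasing, and concave on $[0,m]$.
Let $\ell_m$ be its piecewise linear interpolation at $0,1,\ldots,m$.
By concavity, $\ell_m\le\varphi_m$, and $\ell_m$ is a minimum of $m$ affine functions.
Hence, writing $y(I)\triangleq\sum_{i\in I}y_i$,
\[ \max\bigg\{\sum_{|I|\le6}w_I\,\ell_{|I|}(y(I)) : \mathbf y\in\mathcal P\bigg\} \]
is an LP of polynomial size.
Find an optimal solution $\mathbf y$ and set $z_i\triangleq\frac15+\frac35y_i$.
Then $\mathbf z\in\mathcal P$, and we round it to a set $X$ using \Cref{lem:pipage}.

For a type $I$ of size $m$, the AM-GM inequality gives
\[ \Pr[X\cap I\neq\emptyset]\ge1-\prod_{i\in I}\left(\frac45-\frac35y_i\right)\ge\varphi_m(y(I))\ge\ell_m(y(I)). \]
If $m\ge7$, then this probability is at least $\varphi_m(0)\ge1-0.8^7>0.79$, whatever $\mathbf y$ is.
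Since the indicator vector of $O$ is feasible for the LP, and $\ell_m=\varphi_m$ at integers,
\[ \E[f(X)]\ge\sum_{|I|\le6}w_I\,\varphi_{|I|}(|I\cap O|)+0.79\sum_{|I|\ge7}w_I . \]
The lemma now follows from $\varphi_2(2)=0.96$ and the following values:
\[
\begin{array}{c|cccccc}
 m & 1 & 2 & 3 & 4 & 5 & 6\\ \hline
 1-\varphi_m(1) & 0.2 & 0.5^2=0.25 & 0.6^3=0.216 & 0.65^4<0.18 & 0.68^5<0.15 & 0.7^6<0.12
\end{array}
\]
Indeed, every non-edge type that meets $O$ has coefficient at least $1-0.216=0.784$.
\end{proof}

\subsection{Algorithm Based on Max-Cut}\label{sec:cut}

The second algorithm looks only at the edges.
It produces two complementary solutions, which on average cover $0.8$ of $\Ocut$.

\begin{lemma}\label{lem:cut}
One can sample in polynomial time a set $T$ of size $\nicefrac n2$ such that
\[ \E[f(T)+f([n]\setminus T)]\ge \Oother+1.6\,\Ocut+0.6\,\Oin . \]
\end{lemma}
\begin{proof}
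Let $W$ be the total weight of the edges, and let $\delta(S)\le W$ be the weight of the edges with exactly one endpoint in $S$.
Consider the complete graph on $[n]$ in which the pair $\{i,j\}$ has weight $w_{\{i,j\}}+4W/n^2$.
In this graph, the cut defined by a set $S$ of size $sn$ has weight $\delta(S)+4s(1-s)W$.
In particular, the cut defined by $O$ has weight $\delta(O)+W$.
Apply \Cref{thrm:GW}, and let $S$ be the larger side of the resulting cut, so that $s\triangleq|S|/n\ge\nicefrac12$.
Then
\begin{equation}\label{eq:GW}
 \E[\delta(S)+4s(1-s)W]\ge\tfrac78(\delta(O)+W)\ge\delta(O)+0.75\,W .
\end{equation}

Let $T$ be a uniformly random subset of $S$ of size $\nicefrac n2$.
An edge cut by $S$ remains cut if its endpoint in $S$ is kept, which has probability $\frac1{2s}$.
Therefore
\begin{equation}\label{eq:trim}
 \E[\delta(T)\mid S]\ge\delta(S)-\left(1-\frac1{2s}\right)W\ge\delta(S)+4s(1-s)W-1.15\,W,
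\end{equation}
where the second inequality holds because
\[ 4s(1-s)-\frac1{2s}=(5s-4s^2)-\left(s+\frac1{2s}\right)\le\frac{25}{16}-\sqrt2<0.15 . \]
Together, \eqref{eq:GW} and \eqref{eq:trim} give $\E[\delta(T)]\ge\delta(O)-0.4\,W$.

Every type meets $T$ or its complement, and an edge cut by $T$ meets both.
Hence
\[ f(T)+f([n]\setminus T)\ge\Oother+W+\delta(T). \]
The expectation of the right-hand side is at least $\Oother+\delta(O)+0.6\,W$.
It remains to substitute $\delta(O)=\Ocut$ and $W\ge\Ocut+\Oin$.
\end{proof}

\section{Value Oracle Hardness for SM}\label{sec:hardness}

The argument below writes out the symmetry gap of the function $1-(1-x)(1-y)$ from~\cite{V13}, using a hidden partition in the style of Feige, Mirrokni, and Vondr\'ak~\cite{FMV11}.

\begin{proof}[Proof of \Cref{thrm:hardness}]
Let $\tau(u)\triangleq\operatorname{sign}(u)\max\{|u|-\varepsilon,0\}$, and define on $[0,1]^2$
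\[
 h(x,y)\triangleq(x+y)-\frac{(x+y)^2}4+\frac{\tau(x-y)^2}4,
 \qquad\text{so that}\qquad
 \frac{\partial h}{\partial x}=1-\frac{x+y}2+\frac{\tau(x-y)}2 .
\]
Since $\tau$ is $1$-Lipschitz, $\partial h/\partial x$ is nonincreasing in both variables.
It vanishes at $(1,1)$, so it is nonnegative.
By symmetry the same holds for $\partial h/\partial y$.
Thus for every $A\subseteq[n]$ of size $k$, the function
\[ f_A(X)\triangleq h(|X\cap A|/k,\ |X\setminus A|/k) \]
is monotone and submodular.
Its values lie between $h(0,0)=0$ and $h(1,1)=1$, and $f_A(A)=\frac34+\frac14(1-\varepsilon)^2\ge1-\frac\varepsilon2$.

Let $g(X)\triangleq|X|/k-(|X|/k)^2/4$.
This function is also monotone and submodular, and it is at most $\nicefrac34$ on feasible sets.
We have $f_A(X)=g(X)$ unless $|X\cap A|$ differs from $|X|/2$ by more than $\varepsilon n/4$.
For fixed $X$ and uniformly random $A$, this has probability at most $p\triangleq2e^{-\varepsilon^2n/8}$, by Hoeffding's inequality for sampling without replacement~\cite{H63}.

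Take an algorithm making at most $q$ queries, fix its random bits, and run it on $g$.
With probability at least $1-(q+1)p$ over $A$, the functions $f_A$ and $g$ agree on all its queries and on its output.
In that case it behaves identically on $f_A$, and obtains at most $\nicefrac34$.
So its expected value on a random $f_A$ is at most $\frac34+(q+1)p$.
A ratio of $\frac34+\varepsilon$ requires an expected value of at least $(\frac34+\varepsilon)(1-\frac\varepsilon2)\ge\frac34+\frac\varepsilon2$.
Hence $q+1\ge\varepsilon/(2p)$, as claimed.
\end{proof}

\section{Separating MC and SM}\label{sec:separating}

\begin{proof}[Proof of \Cref{thrm:separating}]
The algorithm is as follows:
\begin{enumerate}[(1)]
\item Recover the weights $w_I$ for $|I|\le6$, as in \Cref{sec:prelim}.
\item Sample $X$ using \Cref{lem:LP}, and $T$ using \Cref{lem:cut}.
\item Query $f$ on $X$, $T$, and $[n]\setminus T$, and output the best of the three.
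\end{enumerate}
All three sets have size $\nicefrac n2$.
The best of them is at least as good as any convex combination of their values, so the expected value of the output is at least
\begin{align*}
 0.9\,\E[f(X)]+0.05\,\E[f(T)+f([n]\setminus T)]
 &\ge0.7556\,\Oother+0.755\,\Ocut+0.894\,\Oin\\
 &\ge0.755\,\OPT. \qedhere
\end{align*}
\end{proof}

By \Cref{thrm:hardness} with $\varepsilon=0.005$, achieving the same ratio for SM takes $2^{\Omega(n)}$ queries.
This completes the separation.

\section{Open Questions}\label{sec:open-questions}

\paragraph{What is the best ratio for MC when $k=\nicefrac n2$?}
We chose the constants to make verification easy, and we do not expect $0.755$ to be optimal.

\paragraph{Is there an equally short argument for other values of $c$?}
Under a conjecture, \cite{FSS25} give numerical evidence for a separation for all $\nicefrac12<c<1$.
\Cref{lem:cut} uses a set and its complement symmetrically, which is special to $c=\nicefrac12$.

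\end{document}
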